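\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The stability region of slotted ALOHA has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
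An explicit description of the arrival rates that $N\ge3$ buffered users can sustain under slotted ALOHA has been sought since 1979. For Bernoulli arrivals and every $N\ge3$, we prove that the functions bounding this region satisfy no algebraic differential equation. This holds for almost all transmission probabilities, and whenever they all equal the same rational number. For arbitrary rational probabilities, the region is not semi-algebraic. The obstruction appears at the point where the kernel of a walk in the quarter plane drops from genus $1$ to genus $0$.
\end{abstract}

\noindent\emph{AMS 2020 Subject Classification: primary 60K25; secondary 30E25, 12H05, 60J10}

\section{Introduction}

Slotted ALOHA is the basic model of random access to a shared channel. There are $N$ users, each with an unbounded queue. In every time slot, user $i$ transmits with probability $p_i\in(0,1)$ if its queue is not empty. The packet leaves the queue if no other user transmits in that slot. Then a new packet joins queue $i$ with probability $\lambda_i$. All these random choices are independent, so the queue lengths form a random walk in $\Z_+^N$. We call it \emph{stable} if its return time to the origin has finite mean. For fixed $p$, the \emph{stability region} $\Sc$ is the set of vectors $\lambda$ for which this holds. One may ask three things.
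\begin{enumerate}
\item\label{q1} Which vectors $\lambda$ belong to $\Sc$?
\item\label{q2} What is the shape of $\Sc$ near the point where all users saturate together?
\item\label{q3} Is the boundary of $\Sc$ \emph{algebraic}? If not, can it at least be written with classical functions?
\end{enumerate}

Tsybakov and Mikhailov \cite{TM} posed the problem and solved it for $N=2$, where $\Sc$ is a quadrilateral.

For larger $N$, the best answer to question~\ref{q1} is due to Szpankowski \cite{Sz}; see also \cite{BJL}. Make user $k$ \emph{persistent}, that is, let it transmit with probability $p_k$ in every slot. When the other queues are then stable, let $f_k$ be the stationary probability that $k$ transmits alone. It is a function of the $N-1$ rates $\lambda_i$, $i\ne k$. Up to boundary points, $\Sc$ is the union of the $N$ sets $\{\lambda_k<f_k\}$. Thus everything rests on the \emph{boundary functions} $f_k$, whose domains are specified in Section~\ref{sec:boundary}. For $N=3$, they can be approached through the boundary value problem (BVP) studied by Nain \cite{Na}. For $N\ge4$ they are unknown.

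Much work has therefore gone into explicit substitutes. Inner and outer bounds are given in \cite{RE,LE,KM}. Bordenave, McDonald and Prouti\`ere \cite{BMP} found a semi-algebraic approximation of $\Sc$, which becomes exact as $N\to\infty$. They also express the view that explicit conditions cannot be obtained beyond three users. A review is given in \cite{XWW}, which covers as well the union of the regions $\Sc$ over all $p$, a different object that we do not study. Stability is undecidable for general walks in orthants of unbounded dimension \cite{Ga}, but this says nothing about a given model. To our knowledge, it had not even been excluded that $\Sc$ is defined by finitely many polynomial inequalities.

Our subject is question~\ref{q3}. An analytic function $f(x)$ is \emph{differentially algebraic} if
\[
P(x,f,f',\dots,f^{(n)})=0
\]
for some $n$ and some nonzero complex polynomial $P$ of total degree at most $n$. We then speak of an equation of \emph{size} $n$. Otherwise $f$ is \emph{differentially transcendental}. Algebraic, elementary, elliptic and holonomic functions are differentially algebraic. The class is closed under arithmetic operations, composition, inversion, differentiation and taking primitives. This is the sense we give to the words ``closed form''.

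\begin{thm}\label{thm:main}
Let $N\ge3$. Assume that all the $p_i$ equal the same rational number (for instance $1/N$), or that $p$ lies outside a Lebesgue null set, described in Section~\ref{sec:resonance}. Then, for all $i\ne k$ and almost all values of the remaining rates, the analytic function $\lambda_i\mapsto f_k$ is differentially transcendental.
\end{thm}

\begin{thm}\label{thm:semi}
For every $N\ge3$ and every rational vector $p\in(0,1)^N$, the region $\Sc$ is not semi-algebraic.
\end{thm}

The method comes from Fayolle and Raschel \cite{FR}. They count walks in the quarter plane by solving a BVP with a conformal gluing function, following \cite{FI,FIM}. They then locate the singularity of the solution at the value of the length variable where two branch points merge and the genus falls from $1$ to $0$. Here the arrival rates replace the length variable, and the genus falls at the saturation point. We compute the exact behavior there, which answers question~\ref{q2} for three users, along all directions in which two users are below their saturation rates.

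Known proofs of differential transcendence for quadrant models, such as \cite{DHRS,BEFHR}, use a difference equation in a variable living on a fixed curve. Our variable $\lambda_i$ moves the curve itself, so that route is not directly available. The new observation is that a difference equation reappears when the genus falls, in the \emph{direction} along which the saturation point is approached.

Section~\ref{sec:equation} sets up the functional equation and describes its kernel. Section~\ref{sec:three} treats three users and contains the analytic work. Section~\ref{sec:general} passes to any number of users and proves the two theorems.

\section{The functional equation and its kernel}\label{sec:equation}

In this section and the next one, $N=3$ and user $3$ is persistent. Put
\[
q=1-p_3,\qquad d=1-p_1-p_2,\qquad \mu_i=p_i\prod_{j\ne i}(1-p_j).
\]
We assume $0<\lambda_i<\mu_i$ for $i=1,2$. Each of the queues $Q_1,Q_2$ is then dominated by a stable single queue. Let $\Pi(z_1,z_2)$ be the generating function of their stationary law, and set
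\[
\Pi_0=\Pi(0,0),\qquad \varphi_1(z_1)=\Pi(z_1,0)/\Pi_0,\qquad \varphi_2(z_2)=\Pi(0,z_2)/\Pi_0.
\]
We use the variables
\[
w=\frac1{z_1}-1,\qquad v=\frac1{z_2}-1,\qquad t=1+(1-\lambda_1)w,\qquad \widetilde t=1+(1-\lambda_2)v.
\]
With $I_i=\mathbf 1_{\{Q_i>0\}}$, stationarity reads
\[
\frac{\Pi(z_1,z_2)}{z_1z_2t\widetilde t}
=\E\Big[z_1^{Q_1}z_2^{Q_2}\big(1+qp_1wI_1(1-p_2I_2)+qp_2vI_2(1-p_1I_1)\big)\Big].
\]
Separating the contributions of the two axes gives
\begin{equation}\label{eq:fe}
\frac{K(w,v)}{t\widetilde t}\,\Pi(z_1,z_2)=qp_1p_2\Pi_0\Big[\frac{\ell_1\varphi_1(z_1)}{p_1}+\frac{\ell_2\varphi_2(z_2)}{p_2}+w+v\Big],
\end{equation}
where the \emph{kernel} $K$ and the linear forms $\ell_i$ are
\begin{gather*}
K(w,v)=t\widetilde t\,(1+\mu_1w+\mu_2v)-(1+w)(1+v),\\
\ell_1=(1-p_1)v-p_1w,\qquad \ell_2=(1-p_2)w-p_2v.
\end{gather*}
Equation \eqref{eq:fe} is valid wherever the series converges absolutely and $z_1z_2t\widetilde t\ne0$. Note that $\ell_1+\ell_2=d(w+v)$.

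In each queue, departures balance arrivals: $\lambda_1=qp_1\E[I_1(1-p_2I_2)]$, and symmetrically. A linear combination of these two relations is
\begin{equation}\label{eq:balance}
qp_2\Pi_0\big(p_1+d\varphi_1(1)\big)=\Delta,\qquad \Delta=p_2(\mu_1-\lambda_1)+(1-p_2)(\mu_2-\lambda_2)>0.
\end{equation}
Splitting $f_3=p_3\E[(1-p_1I_1)(1-p_2I_2)]$ according to the value of $I_2$, we obtain
\begin{equation}\label{eq:f3a}
f_3=\frac{p_3(1-p_2)}{qp_2}\lambda_2+p_3\Pi_0\big(p_1+(1-p_1)\varphi_1(1)\big).
\end{equation}
If $d=0$, then $\Pi_0=\Delta/(qp_1p_2)$ and the only unknown is $\varphi_1(1)$. If $d\ne0$, we eliminate $\varphi_1(1)$ and find
\begin{equation}\label{eq:f3b}
f_3=\mu_3+\frac{p_3}{qd}\sum_{i=1,2}(1-p_i)(\mu_i-\lambda_i)-\frac{p_1p_2p_3}{d}\,\Pi_0.
\end{equation}

The following constants depend on $p$ only:
\begin{equation}\label{eq:angles}
\begin{gathered}
\sigma_i=\sqrt{\mu_i(1-\mu_i)},\qquad \beta=\arccos\frac{\mu_1\mu_2}{2\sigma_1\sigma_2},\qquad \gamma=2\sigma_1\sigma_2\sin\beta,\\
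c_1=\frac{p_1\sigma_2}{(1-p_1)\sigma_1},\quad c_2=\frac{p_2\sigma_1}{(1-p_2)\sigma_2},\quad
\omega_i=\arg(1-c_ie^{-\ii\beta}),\quad \nu=\frac{\pi-\omega_1-\omega_2}{\beta}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:angles}
We have $\pi/3<\beta<\pi/2$, $0<\omega_i<\pi/2$ and $0<\nu<2$. Moreover $\nu-1$ has the sign of $d$, and vanishes only if $d=0$.
\end{lem}

\begin{proof}
The bounds on $\beta$ come from $\mu_1+\mu_2<1$. Those on $\omega_i$ come from
$c_i\cos\beta=qp_1p_2/(2(1-\mu_i))<1/2$. Since $\mu_i<p_i$, we have $2\cos\beta<\sqrt{c_1c_2}<c_1+c_2$. So $(e^{\ii\beta}-c_1)(e^{\ii\beta}-c_2)$ has negative imaginary part. Its argument $2\beta+\omega_1+\omega_2$ therefore exceeds $\pi$, which means $\nu<2$.

Finally, $\omega=\arg(1-ce^{-\ii\beta})$ increases strictly with $c$, and $c\mapsto1/c$ changes it into $\pi-\beta-\omega$. Hence $\nu-1$ has the sign of $1-c_1c_2=d/((1-p_1)(1-p_2))$.
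\end{proof}

We approach the saturation point by writing
\begin{equation}\label{eq:polar}
\mu_1-\lambda_1=\eps m=\rho\sigma_1\sin\theta,\qquad \mu_2-\lambda_2=\eps=\rho\sigma_2\sin(\beta-\theta).
\end{equation}
The direction $\theta\in(0,\beta)$ and the ratio $\rho/\eps$ are analytic functions of $m>0$ alone. From now on, $m$ stays close to some $m_0>0$, and $\eps>0$ is small.

Up to terms of degree at least $3$ in $(\eps,w,v)$, the kernel equals
\[
\eps mw+\eps v+\sigma_1^2w^2+\sigma_2^2v^2-\mu_1\mu_2wv.
\]
This polynomial vanishes on the ellipse
\begin{equation}\label{eq:ellipse}
w=\frac{\rho\sigma_2}{\gamma}\big(\cos(\beta-y)-\cos(\beta-\theta)\big),\qquad
v=\frac{\rho\sigma_1}{\gamma}(\cos y-\cos\theta).
\end{equation}
There, with $a=(\theta+y)/2$ and positive constants $k_0,k_1,k_2$ depending on $p$ only,
\begin{equation}\label{eq:forms}
(v,\ \ell_1,\ -\ell_2)=\rho\sin\frac{\theta-y}2\,\big(k_0\sin a,\ k_1\sin(a+\omega_1),\ k_2\sin(\beta+\omega_2-a)\big).
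\end{equation}
Consequently the real curve $K=0$ has a small oval, which after rescaling by $\eps$ is a perturbation of this ellipse. We have $K<0$ inside the oval.

Let $D(v)$ be the discriminant of $K$ with respect to $w$. It is a quartic with positive leading coefficient. At $\eps=0$ it equals $-\gamma^2v^2+O(v^3)$, so its two other roots are real and of opposite signs. For small $\eps>0$ the double root splits, as \eqref{eq:ellipse} shows, and $D$ has four simple roots
\[
v_1<v_2<0<v_3<v_4,\qquad v_2,v_3=O(\eps).
\]
In the same way, the discriminant $\widetilde D(w)$ with respect to $v$ has roots $w_1<w_2<0<w_3<w_4$. The curve $K=0$ thus has genus $1$ for $\eps>0$, and genus $0$ for $\eps=0$.

\section{The case of three users}\label{sec:three}

For $v\in[v_3,v_4]$, let $w^\pm(v)$ be the two conjugate roots of $K$, with $\Im w^+\ge0$. Writing $\Log$ for the principal logarithm, define
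\[
\begin{array}{lll}
G(z_1)=\Log\dfrac{p_1+d\varphi_1(z_1)}{1-p_2},\quad&R(w,v)=\Log(-\ell_2/\ell_1)\quad&\text{if }d\ne0,\\[3mm]
G(z_1)=\varphi_1(z_1)-1,&R(w,v)=-v/\ell_1&\text{if }d=0,
\end{array}
\]
and in both cases
\begin{equation}\label{eq:data}
\psi(v)=\frac{R(w^+(v),v)-R(w^-(v),v)}{2\ii}.
\end{equation}
We need the elliptic integrals
\begin{gather*}
s(v)=\int_{v_3}^v\frac{\gamma\dd u}{\sqrt{-D(u)}},\qquad L=s(v_4),\qquad
y_1=\int_0^{v_3}\frac{\gamma\dd u}{\sqrt{D(u)}},\qquad
y_2=\int_0^{w_3}\frac{\gamma\dd u}{\sqrt{\widetilde D(u)}},\\
h=y_1+y_2,\qquad y_0=h-\int_{w_4}^\infty\frac{\gamma\dd u}{\sqrt{\widetilde D(u)}},
\end{gather*}
and the Weierstrass function $\wp$ with periods $2L$ and $2\ii h$.

Finally, let $S$ be the \emph{double sine function} with quasi-periods $\pi$ and $\beta$, see \cite{KK}. For $0<\Re z<\pi+\beta$ it is given by
\begin{equation}\label{eq:S}
-\log S(z)=\int_0^\infty\Big[\frac{\sinh((\pi+\beta-2z)\xi)}{2\sinh(\pi\xi)\sinh(\beta\xi)}-\frac{\pi+\beta-2z}{2\pi\beta\xi}\Big]\frac{\dd\xi}{\xi}.
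\end{equation}
It extends meromorphically to $\C$ and satisfies
\begin{equation}\label{eq:Sshift}
S(z)=2\sin z\;S(z+\beta).
\end{equation}

The section has three results.

\begin{prop}\label{prop:integral}
For small $\eps>0$,
\begin{equation}\label{eq:integral}
G(1)=-\frac1\pi\int_{v_3}^{v_4}\psi(v)J(s(v))\dd s(v),\qquad
J(s)=\frac{\mathrm d}{\mathrm ds}\log\frac{\wp(s)-\wp(\ii y_1)}{\wp(s)-\wp(L+\ii y_0)}.
\end{equation}
\end{prop}

By \eqref{eq:balance} and \eqref{eq:f3a}, this formula determines $f_3$.

\begin{prop}\label{prop:asymp}
There are constants $C>0$ and $C'$, depending on $p$ only, such that, as $\eps\to0$,
\begin{align}
\Pi_0&=C\rho^\nu\,S(\theta+\omega_1)\,S(\beta-\theta+\omega_2)\,(1+o(1))&&\text{if }d\ne0,\label{eq:asymp}\\
\varphi_1(1)&=C\Big[\frac{S'}{S}(\theta+\omega_1)-\frac{\log\rho}\beta\Big]+C'+o(1)&&\text{if }d=0.\label{eq:asymp0}
\end{align}
Moreover, each $m_0>0$ is the center of a complex disc $U$, independent of $\eps$, to which the left-hand sides extend holomorphically in $m$, and on which these estimates are uniform.
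\end{prop}

For example, when $p_1=p_2=p_3=1/3$, the surface $\lambda_3=f_3$ has equation
\[
\lambda_1+\lambda_2+\lambda_3=(4-\Pi_0)/9,
\]
and $\cos\beta=2/23$, $\tan\omega_i=\sqrt{525}/44$, $\nu\approx1.470$.

\begin{prop}\label{prop:noade}
Assume that $\beta/\pi$ is irrational. Suppose that, along a sequence $\eps\to0$, the functions $\lambda_1\mapsto f_3(\lambda_1,\mu_2-\eps)$ satisfy on $(0,\mu_1)$ algebraic differential equations of a common size. Then $d\ne0$ and $\omega_1+\omega_2\in\beta\Z+\pi\Z$.
\end{prop}

\subsection{The boundary value problem}

Let $\Mc$ be the curve traced by $w^\pm(v)$ for $v\in[v_3,v_4]$. Computing the product of the roots of $K$ in the variable $t$, we get
\begin{equation}\label{eq:modulus}
|t|^2=\frac{\lambda_1}{\mu_1}\cdot\frac{1+v}{1+(1-\lambda_2)v}\qquad\text{on }\Mc.
\end{equation}
The right-hand side increases strictly with $v$. Hence $\Mc$ is a Jordan curve, symmetric about the real axis, which it meets at $w^*=w^\pm(v_3)$ and $w^{**}=w^\pm(v_4)$.

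By \eqref{eq:ellipse} with $y=0$, the number $w^*$ is negative and of order $\eps$. The corresponding value $t^*$ is slightly less than $1$. At $w^{**}$ we have $t<0$. By continuity it suffices to check this for $\eps=0$, where \eqref{eq:modulus} gives $|t|>1$. If $t>1$, then $(z_1,z_2)\in(0,1)^2$, and $K=0$ says that the generating function of an interior jump equals $1$ at this point. The jump is centered and nondegenerate, so this contradicts Jensen's inequality.

Let $\Gc$ be the exterior of $\Mc$, including $w=\infty$. It contains $w=0$. Since $\Mc$ surrounds $t=0$, we have $|t|\ge t^*$ on $\overline\Gc$. As $z_1=(1-\lambda_1)/(t-\lambda_1)$, it follows that $|z_1|\le1/(1+w^*)$ there.

\begin{lem}\label{lem:bvp}
As a function of $w$, $G$ is holomorphic in $\Gc$, continuous on $\overline\Gc$, real on the real axis and zero at infinity. Its imaginary part at $w^+(v)$ is $\psi(v)$.
\end{lem}

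\begin{proof}
The top point of the oval is $(w^*,v_3)$. Choose a point inside the oval with $w<w^*$ and $0<v<v_3$, and put $V(n)=z_1^{n_1}z_2^{n_2}$. If $n_1,n_2>0$, one step of the chain multiplies the mean of $V$ by $1+z_1z_2K<1$. If $n_1>0=n_2$, the factor is smaller still, because $\ell_1>0$ and
\[
qp_1w=\mu_1w+\mu_2v-qp_2\ell_1.
\]
If $n_1=0$, then $V\le1$. So the mean of $V$ after one step is at most $\alpha V+O(1)$ with $\alpha<1$, and $\Pi$ converges at the chosen point. Therefore $\varphi_1$ is holomorphic near $\overline\Gc$, and the bracket in \eqref{eq:fe} vanishes at $(w^\pm(v),v)$.

If $d=0$, then $\ell_2=-\ell_1$ and $p_1(w+v)=v-\ell_1$. Since $\varphi_2$ is real, we get $\Im\varphi_1=-\Im(v/\ell_1)$, as required.

If $d\ne0$, put $u_i=p_i+d\varphi_i$. On $\Mc$ the relation becomes
\[
u_1=\frac{p_1u_2}{p_2}\cdot\frac{-\ell_2}{\ell_1}.
\]
The function $u_2$ is monotone on $[0,1]$. It is positive at $0$, and also at $1$ by the analogue of \eqref{eq:balance}. So $u_2>0$ on $[0,1]$. The ratio $-\ell_2/\ell_1$ is a nonconstant real M\"obius function of $w/v$. It is therefore nonreal on $\Mc$, except at $w^*$ and $w^{**}$, where it is positive because $w<0<v$. Thus $u_1(\Mc)$ avoids $(-\infty,0]$. By the argument principle, so does $u_1(\Gc)$, and we may take principal logarithms.
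\end{proof}

\subsection{Conformal gluing and the integral formula}

\begin{proof}[Proof of Proposition \ref{prop:integral}]
On the curve $K=0$, consider the holomorphic differential
\[
\mathrm ds=-\ii\gamma\,\frac{\mathrm dv}{\partial_wK}=\ii\gamma\,\frac{\mathrm dw}{\partial_vK}.
\]
Its integral from $(w^*,v_3)$ identifies the curve with $\C/(2L\Z+2\ii L'\Z)$, where $L'=\int_{v_2}^{v_3}\gamma\dd u/\sqrt{D(u)}$. The point $(w^\pm(v),v)$ has coordinate $\mp s(v)$. Both partial derivatives of $K$ are positive at the origin. Following the oval from its top point, we thus meet the origin at $s=\ii y_1$, and then the rightmost point, where $w=w_3$, at $s=\ii h$. By \eqref{eq:ellipse},
\begin{equation}\label{eq:limits}
y_1\to\theta,\qquad y_2\to\beta-\theta,\qquad h\to\beta,\qquad L'\to\pi\qquad(\eps\to0).
\end{equation}

The function $w(s)$ has degree $2$ and is ramified at $\ii h$. Its fibers are therefore the pairs $\{s,2\ii h-s\}$, and it folds the line $\Im s=h$ onto $[w_3,w_4]$. Since $h<L'$, it maps the cylinder $\{0<\Im s<h\}/2L\Z$ conformally onto the domain bounded by $\Mc$ and $[w_3,w_4]$. This domain contains $w=0$, so it is $\Gc\setminus[w_3,w_4]$.

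This domain contains no branch point. Hence $\mathrm ds$ is purely imaginary along the two real rays joining $w_4$ and $w^{**}$ to infinity. The first ray shows that $w=\infty$ has coordinate $L+\ii y_0$. The second shows that
\begin{equation}\label{eq:y0}
y_0=\int_{-\infty}^{w^{**}}\frac{\gamma\dd u}{\sqrt{\widetilde D(u)}}\quad\text{stays bounded away from $0$ as $\eps\to0$.}
\end{equation}

Now $\wp$ is invariant under $s\mapsto2\ii h-s$ and under $s\mapsto-s$. It follows that
\[
W=\frac{\pm1}{\wp(s)-\wp(L+\ii y_0)}
\]
is a conformal gluing function for $\Gc$. Namely, it maps $\Gc$ conformally onto the complement of a real segment $[x_-,x_+]$, it fixes $\infty$, and it takes the same value at $w^+(v)$ and $w^-(v)$. Choose the sign so that the upper half-plane is preserved. Then $W(w^*)=x_+<W(0)$.

By Lemma \ref{lem:bvp}, the function $G$, read in the variable $W$, vanishes at infinity and has jump $2\ii\psi$ across the segment. Cauchy's formula at $w=0$, that is at $z_1=1$, gives
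\[
G(1)=\frac1\pi\int_{x_-}^{x_+}\frac{\psi\dd x}{x-W(0)}=-\frac1\pi\int_{v_3}^{v_4}\psi(v)\dd\log\big(W(0)-W(w^+(v))\big).
\]
This is \eqref{eq:integral}.
\end{proof}

We shall use an expansion of $J$. Put
\[
\kappa(s,y)=\frac{\sinh(\pi s/h)}{\cosh(\pi s/h)-\cos(\pi y/h)}-1,
\]
which decays exponentially as $\Re s\to+\infty$. Then
\begin{multline}\label{eq:J}
\frac h\pi J(s)=1+\sum_{n\ge0}\big[\kappa(2nL+s,y_1)-\kappa((2n+2)L-s,y_1)\\
+\kappa((2n+1)L-s,y_0)-\kappa((2n+1)L+s,y_0)\big].
\end{multline}
Indeed, both sides have periods $2L$ and $2\ii h$, have the same simple poles with the same residues, and vanish at $s=0$.

\subsection{Behavior when the genus drops}

\begin{proof}[Proof of Proposition \ref{prop:asymp}]
We first give a meaning to \eqref{eq:integral} for complex $m$, and then cut the integral in two. All estimates are uniform for $m$ in a sufficiently small disc $U$ around $m_0$.

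\smallskip\noindent\emph{(a) Complex parameters.}
The quantities $v_1$, $v_4$, $w_4$ and $h-y_0$ are holomorphic in $(\lambda_1,\lambda_2)$ near $(\mu_1,\mu_2)$. In particular, their values at $\eps=0$ do not depend on $m$. The numbers $v_2/\eps$ and $v_3/\eps$ are simple roots of $\eps^{-2}D(\eps u)$, which is a polynomial in $(u,\eps,m)$. So they are holomorphic in $(\eps,m)$ near $(0,m_0)$. The same is true of $y_1$, as one sees by rescaling its interval of integration to $[0,1]$, and symmetrically of $y_2$. Thus the first three limits in \eqref{eq:limits} hold on $U$ with error $O(\eps)$. By \eqref{eq:y0}, $y_0=y_*+O(\eps)$ for a constant $y_*\in(0,\beta)$.

Put $v=v_3+(v_4-v_3)r$, with $r\in[0,1]$ real, and
\[
\delta=\frac{v_3-v_2}{v_4-v_3}=c_0\rho\,(1+O(\eps)),
\]
where $c_0>0$ depends on $p$ only. The argument of $\delta$ is as small as we wish if $U$ and $\eps$ are small. Factoring $D$, we obtain
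\begin{equation}\label{eq:ds}
\sqrt{-D}=\frac{\gamma(v_4-v_3)}{g(r)}\sqrt{r(1-r)(r+\delta)},\qquad
\mathrm ds=\frac{g(r)\dd r}{\sqrt{r(1-r)(r+\delta)}}.
\end{equation}
Here $g=g_0+O(\eps)$ is holomorphic in $m$. The function $g_0$ is positive and analytic on $[0,1]$, does not depend on $m$, and has $g_0(0)=1$. In particular $\int|\mathrm ds|=O(\log(1/\eps))$.

For complex $m$, we define $w^\pm$ by the quadratic formula with the square root \eqref{eq:ds}, then $\psi$ by \eqref{eq:data} and $J$ by \eqref{eq:J}. The estimates below show that no denominator vanishes and no logarithm meets its cut. So the right-hand side of \eqref{eq:integral} is holomorphic in $U$.

\smallskip\noindent\emph{(b) The range $r\le\sqrt\eps$.}
Write $r=\delta\sinh^2(x/2)$. The variable $x$ moves in the half-strip $\Re x\ge0$, $|\Im x|\le|\arg\delta|$, from $0$ to
\[
X=\log(4\sqrt\eps/\delta)+o(1).
\]
By \eqref{eq:ds}, $\mathrm ds=(1+O(\sqrt\eps))\dd x$. By the quadratic formula, $(w^\pm,v)$ is given by \eqref{eq:ellipse} with $y=\pm\ii x$, up to an error $O(\eps^{3/2}e^{\Re x})$.

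For real $m$, the three numbers $\theta/2$, $\omega_1+\theta/2$ and $\beta+\omega_2-\theta/2$ lie in $(0,\pi)$. So, for $U$ small, each sine in \eqref{eq:forms} has modulus of order $e^{\Re x/2}$, and its argument stays in a compact subset of $(-\pi/2,\pi/2)$. Hence \eqref{eq:forms} holds at $(w^\pm,v)$ with relative error $O(\sqrt\eps)$. Introduce
\[
A(c,x)=\frac{\Log\sin(c+\ii x/2)-\Log\sin(c-\ii x/2)}{2\ii}=\frac\pi2-c+O(e^{-\Re x}).
\]
We obtain $\psi=\psi_{\rm in}(x)+O(\sqrt\eps)$, where
\[
\psi_{\rm in}(x)=\begin{cases}
-A(\omega_1+\theta/2,x)-A(\beta+\omega_2-\theta/2,x)&\text{if }d\ne0,\\
k\,\partial_cA(\omega_1+\theta/2,x)&\text{if }d=0,
\end{cases}
\]
and $k=k_0\sin\omega_1/k_1>0$. For $d=0$ we have used the identity
\[
\sin a/\sin(a+\omega_1)=\cos\omega_1-\sin\omega_1\cot(a+\omega_1).
\]
As $\Re x\to\infty$, $\psi_{\rm in}$ converges exponentially fast to a constant $\psi_\infty$. This constant is $-\beta(\nu-1)$ if $d\ne0$, and $-k$ if $d=0$.

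In the present range, $\Re s\ge0$ and $\Re(L-s)\ge\frac12\log(1/\eps)-O(1)$. So \eqref{eq:J} gives
\[
J=\frac\pi\beta H(x)+O(\eps^{1/3}),\qquad H(x)=\frac{\sinh(\pi x/\beta)}{\cosh(\pi x/\beta)-\cos(\pi\theta/\beta)}.
\]
The poles of $H$ stay away from our half-strip if $U$ is small. After moving the path to the real axis, we see that this range contributes to $G(1)$ the amount
\[
-\frac{\psi_\infty}\beta X-\frac1\beta\int_0^\infty(\psi_{\rm in}H-\psi_\infty)\dd x+o(1).
\]

\noindent\emph{(c) The range $r\ge\sqrt\eps$.}
Here $r+\delta=r(1+O(\sqrt\eps))$. Therefore $v/r$ and $w^\pm/r$ differ by $O(\sqrt\eps)$ from their values at $\eps=0$. These limiting values are continuous on $[0,1]$, analytic at $r=0$ and independent of $m$. For them, $v/r$ is positive, and $w^\pm/v$ is nonreal for $0\le r<1$ and negative for $r=1$. Hence $\psi=\psi_{\rm out}(r)+O(\sqrt\eps)$, where $\psi_{\rm out}$ is continuous, analytic at $0$ and independent of $m$. Comparison with (b) at $r=\sqrt\eps$ shows that $\psi_{\rm out}(0)=\psi_\infty$.

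Next, $\Re s\ge\frac12\log(1/\eps)-O(1)$, and
\[
L-s=\int_r^1\frac{g_0(u)\dd u}{u\sqrt{1-u}}+O(\eps^{1/3}).
\]
Since $y_*>0$, expansion \eqref{eq:J} yields $J=J_{\rm out}(r)+O(\eps^{1/3})$. The function $J_{\rm out}$ is bounded and independent of $m$, and $J_{\rm out}(r)=\pi/\beta+O(r)$. So this range contributes
\[
-\frac1\pi\int_{\sqrt\eps}^1\frac{\psi_{\rm out}J_{\rm out}\,g_0}{r\sqrt{1-r}}\dd r+o(1)
=\frac{\psi_\infty}\beta\log\sqrt\eps+\mathrm{const}+o(1).
\]
Here and below, ``const'' depends on $p$ only.

\smallskip\noindent\emph{(d) The sum of the two parts.}
We have proved that
\begin{equation}\label{eq:sum}
G(1)=\frac{\psi_\infty}\beta\log\rho-\frac1\beta\int_0^\infty(\psi_{\rm in}H-\psi_\infty)\dd x+\mathrm{const}+o(1).
\end{equation}
We check below that, for $0<c<\pi$ and $0<\theta<\beta$,
\begin{equation}\label{eq:B}
\frac1\beta\int_0^\infty\Big[A(c,x)H(x)-\Big(\frac\pi2-c\Big)\Big]\dd x=-\log S\Big(c+\frac\theta2\Big)-\log S\Big(c+\beta-\frac\theta2\Big).
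\end{equation}
By analyticity, this identity extends to nearby complex values of $c$ and $\theta$.

Let $d\ne0$. Applying \eqref{eq:B} with $c=\omega_1+\theta/2$ and with $c=\beta+\omega_2-\theta/2$, we get
\[
-G(1)=(\nu-1)\log\rho+\log S(\theta+\omega_1)+\log S(2\beta-\theta+\omega_2)+\mathrm{const}+o(1).
\]
By \eqref{eq:balance}, $\Pi_0$ is a positive constant times $\Delta e^{-G(1)}$. By \eqref{eq:polar}, $\Delta$ is a positive constant times $\rho\sin(\beta-\theta+\omega_2)$. Using \eqref{eq:Sshift} at $z=\beta-\theta+\omega_2$, we obtain \eqref{eq:asymp}.

If $d=0$, differentiate \eqref{eq:B} with respect to $c$, set $c=\omega_1+\theta/2$, and insert the result in \eqref{eq:sum}. This gives \eqref{eq:asymp0} with $C=k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Put $\phi(\xi)=\sinh((\pi-2c)\xi)/\sinh(\pi\xi)$. We use the classical Fourier transforms
\begin{gather*}
\partial_xA(c,x)=\frac{\sin2c}{2(\cosh x-\cos2c)}=\int_0^\infty\phi(\xi)\cos(\xi x)\dd\xi,\\
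\frac1\beta\int_0^\infty(H(x)-1)\sin(\xi x)\dd x=\frac{\cosh((\beta-\theta)\xi)}{\sinh(\beta\xi)}-\frac1{\beta\xi}.
\end{gather*}
The first gives $A(c,x)=\int_0^\infty\phi(\xi)\sin(\xi x)\dd\xi/\xi$. By Fubini's theorem,
\[
\frac1\beta\int_0^\infty A\,(H-1)\dd x=\int_0^\infty\phi(\xi)\Big[\frac{\cosh((\beta-\theta)\xi)}{\sinh(\beta\xi)}-\frac1{\beta\xi}\Big]\frac{\dd\xi}\xi.
\]
Also, by the Riemann--Lebesgue lemma, as $X\to\infty$,
\[
\int_0^X\Big(A-\frac\pi2+c\Big)\dd x=\int_0^\infty\frac{\phi(\xi)-\phi(0)}{\xi^2}(1-\cos\xi X)\dd\xi\longrightarrow\int_0^\infty\frac{\phi(\xi)-\phi(0)}{\xi^2}\dd\xi.
\]
The left-hand side of \eqref{eq:B} is therefore
\[
\int_0^\infty\Big[\frac{\sinh((\pi-2c)\xi)\cosh((\beta-\theta)\xi)}{\sinh(\pi\xi)\sinh(\beta\xi)}-\frac{\pi-2c}{\pi\beta\xi}\Big]\frac{\dd\xi}\xi.
\]
Writing the numerator as half a sum of two hyperbolic sines, we recognize two copies of \eqref{eq:S}.
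\end{proof}

\subsection{From the singularity to differential transcendence}

The next lemma is a standard variant of H\"older's theorem on the Gamma function; see \cite{HS} for the general theory. We include the proof.

\begin{lem}\label{lem:holder}
Let $\beta/\pi$ be irrational, and let $u$ be meromorphic on $\C$. Suppose that $b(\theta)=u(\theta+\beta)-u(\theta)$ belongs to the field $\mathbb F=\C(e^{2\ii\theta})$, and that some orbit $\theta_0+\beta\Z$ in $\C/\pi\Z$ contains exactly one pole of $b$. Then $u$ is differentially transcendental.
\end{lem}

\begin{proof}
Otherwise, take the least $n$ such that $u,\dots,u^{(n)}$ are algebraically dependent over $\mathbb F$. Their relations form a principal ideal $(P)$ of $\mathbb F[Y_0,\dots,Y_n]$. Let $e$ be the total degree of $P$, and $P_j$ its homogeneous part of degree $j$. Normalize $P$ so that one coefficient of $P_e$ is $1$.

Let $P^\beta$ be obtained by shifting $\theta$ by $\beta$ in the coefficients. Then $P^\beta(Y_0+b,\dots,Y_n+b^{(n)})$ is a relation of degree $e$ with the same normalization, so it equals $P$. In degree $e$, this says that the coefficients of $P_e$ are shift invariant, hence constant. In degree $e-1$, it says
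\[
\sum_jb^{(j)}\,\partial P_e/\partial Y_j=P_{e-1}-P_{e-1}^\beta.
\]
Extracting a suitable coefficient, we find constants $a_j$, not all zero, and $r\in\mathbb F$, such that
\[
\sum_ja_jb^{(j)}(\theta)=r(\theta)-r(\theta+\beta).
\]
The left-hand side has exactly one pole in the given orbit, which is infinite. If $r$ has no pole in the orbit, the right-hand side has none. If $r$ has some, its first and last ones give two distinct poles of the right-hand side. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noade}]
Put $\Phi_\eps(m)=\eps^{-\nu}\Pi_0$ if $d\ne0$, and $\Phi_\eps(m)=\varphi_1(1)+(C/\beta)\log\eps$ if $d=0$. By \eqref{eq:f3a} and \eqref{eq:f3b},
\[
f_3(\mu_1-\eps m,\mu_2-\eps)=a_\eps(m)+b_\eps(m)\Phi_\eps(m),
\]
where $a_\eps$ and $b_\eps\ne0$ are polynomials of degree at most $1$. An equation of size $n$ for $f_3$ thus gives one of size $2n$ for $\Phi_\eps$. It is nonzero, because the substitution is invertible over $\C(m)$.

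Scale these equations so that their coefficient vectors have norm $1$, and extract a convergent subsequence. By Proposition \ref{prop:asymp}, $\Phi_\eps$ converges uniformly on a complex disc. All its derivatives therefore converge locally uniformly, and the limit function is differentially algebraic. Now $m$ and $\rho/\eps$ are elementary functions of $\theta$, by \eqref{eq:polar}. So the following function is differentially algebraic:
\[
u(\theta)=\begin{cases}
(S'/S)(\theta+\omega_1)-(S'/S)(\beta-\theta+\omega_2)&\text{if }d\ne0,\\
(S'/S)(\theta+\omega_1)&\text{if }d=0.
\end{cases}
\]
By \eqref{eq:Sshift},
\[
u(\theta+\beta)-u(\theta)=\begin{cases}
\cot(\theta-\omega_2)-\cot(\theta+\omega_1)&\text{if }d\ne0,\\
-\cot(\theta+\omega_1)&\text{if }d=0.
\end{cases}
\]
Lemma \ref{lem:holder} rules out the second case. In the first, it forces $\omega_2$ and $-\omega_1$ to lie in the same orbit.
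\end{proof}

\begin{rem}
The number $2-\nu$ is the parameter $\alpha$ of Varadhan and Williams \cite{VW} for the reflected Brownian motion formally associated with the two queues. The condition $\omega_1+\omega_2\in\beta\Z+\pi\Z$ is one of the angle conditions found in \cite{BEFHR} for its stationary Laplace transform. Our proofs use no diffusion limit.
\end{rem}

\section{Any number of users}\label{sec:general}

We first show that the boundary functions are analytic on connected domains. A differential equation on any small piece of the graph of $f_k$ then propagates to a three-user subsystem, where Proposition \ref{prop:noade} applies.

\subsection{Analyticity of the boundary functions}\label{sec:boundary}

For $T\subset\{1,\dots,N\}$, let $Q^T$ be the chain formed by the queues in $T$ when all other users are persistent. If $Q^T$ is stable and $k\notin T$, let $f_k^T(\lambda_T)$ be the stationary probability that $k$ transmits alone. Following \cite{Sz}, let $\Rc_\emptyset$ be a point and define recursively
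\[
\Rc_T=\bigcup_{k\in T}\big\{\lambda_T:\ \lambda_{T\setminus k}\in\Rc_{T\setminus k},\ \ 0\le\lambda_k<f_k^{T\setminus k}(\lambda_{T\setminus k})\big\}.
\]
The boundary function $f_k$ of the introduction is $f_k^T$ on $\Rc_T$, for $T=\{1,\dots,N\}\setminus k$. The next lemma justifies these definitions and shows that the graph of $f_k$ lies in the boundary of $\Sc$. The comparison with persistent users is that of \cite{RE,Sz}.

\begin{lem}\label{lem:analytic}
\emph{(i)} The set $\Rc_T$ is relatively open in $\mathbb R_+^T$, contains $0$, and is preserved when coordinates are decreased. On this set, $Q^T$ is stable and each $f_k^T$ is nonincreasing and analytic, including at points with zero coordinates.

\emph{(ii)} If $k\in T$, $\lambda_{T\setminus k}\in\Rc_{T\setminus k}$ and $\lambda_k>f_k^{T\setminus k}$, then $Q^T$ is not stable.
\end{lem}

\begin{proof}
Drive all systems by the same random choices. Queue lengths then increase with the arrivals and with the set of persistent users. We prove (i) by induction on $|T|$, together with the fact that the return time $\tau$ of $Q^T$ to $0$ has an exponential moment. The properties of the set $\Rc_T$ follow at once from the induction hypothesis.

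Take $\lambda_T\in\Rc_T$, and $k$ as in the definition. Let $Y$ be a queue fed by the arrivals of user $k$, and served whenever the persistent user $k$ transmits alone in the system $Q^{T\setminus k}$. Starting from $0$, we have $Q^T\le(Q^{T\setminus k},Y)$.

The returns of $Q^{T\setminus k}$ to $0$ cut time into i.i.d.\ cycles, whose lengths $\tau_j$ have an exponential moment. Let $\xi_j$ be the number of arrivals to $Y$ minus the number of its service opportunities in cycle $j$. Then $|\xi_j|\le\tau_j$ and $\E\xi_j=(\lambda_k-f_k^{T\setminus k})\E\tau_j<0$. The values of $Y$ at the ends of the cycles satisfy
\[
Y_j\le\max(Y_{j-1}+\xi_j,\ \tau_j).
\]
So, for small $a>0$, the function $e^{aY}$ satisfies a geometric drift condition outside a finite set. The state $0$ is accessible from everywhere. The index $j^*$ of the first return of $(Y_j)$ to $0$ therefore has an exponential moment \cite[Chapter 15]{MT}. So does $\tau$, because for small $c>0$ both terms on the right of
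\[
\PP(\tau>n)\le\PP(j^*>cn)+\PP(\tau_1+\dots+\tau_{\lfloor cn\rfloor}>n)
\]
decay exponentially.

The stationary mean of a bounded function $F$ is
\[
\sum_{n\ge0}\E\big[F(Q^T(n));\,\tau>n\big]\Big/\sum_{n\ge0}\PP(\tau>n).
\]
The $n$th term of each series is a sum over arrival patterns, with weights $\prod_i\lambda_i^{a_i}(1-\lambda_i)^{n-a_i}$. Replace $\lambda$ by a complex $\lambda'$ with all $|\lambda'_i-\lambda_i|\le\eta$. The modulus of this term is then at most a constant times
\[
(1+2\eta)^{n|T|}\,\PP_{\lambda''}(\tau>n),\qquad\text{where}\quad\lambda''_i=\frac{|\lambda'_i|}{|\lambda'_i|+|1-\lambda'_i|}\le\lambda_i+\eta.
\]
Since $\tau$ increases with the rates and $\Rc_T$ is open, these probabilities decay exponentially, uniformly for small $\eta$. Both series thus converge uniformly near $\lambda$, which proves analyticity. Monotonicity follows from the coupling.

For (ii), start with a long queue at user $k$ and all other queues empty; this state is accessible from $0$. Until queue $k$ empties, $Q^T$ coincides with $(Q^{T\setminus k},Y)$. Now $\E\xi_j>0$, so with positive probability it never empties.
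\end{proof}

\subsection{Resonant transmission probabilities}\label{sec:resonance}

\begin{defn}
A triple $(p_1,p_2,p_3)$ is \emph{nonresonant} if, with the notation \eqref{eq:angles}, $\beta/\pi$ is irrational and either $d=0$ or $\omega_1+\omega_2\notin\beta\Z+\pi\Z$.
\end{defn}

The null set in Theorem \ref{thm:main} consists of the vectors $p$ for which some triple $(p_i,p_j,p_k)$, with distinct indices, is resonant.

\begin{lem}\label{lem:arith}
\emph{(i)} If $p_1,p_2,p_3$ are rational, then $\beta/\pi$ is irrational.

\emph{(ii)} If moreover $p_1=p_2=p_3$, the triple is nonresonant.

\emph{(iii)} Almost every triple is nonresonant.
\end{lem}

\begin{proof}
(i) The number $2\cos2\beta$ is rational, and lies in $(-2,-1)$ by Lemma \ref{lem:angles}. It is not an algebraic integer, so $e^{2\ii\beta}$ is not a root of unity.

(ii) Write $p_i=a/b$ in lowest terms, and put $\zeta=e^{\ii\beta}$ and $c=c_1=c_2=a/(b-a)$. Then
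\[
\zeta+\zeta^{-1}=\frac{a(b-a)^2}{M},\qquad M=b^3-a(b-a)^2,\qquad e^{\ii(\omega_1+\omega_2)}=\frac{1-c\zeta^{-1}}{1-c\zeta}.
\]
The integer $M>1$ is coprime to $a(b-a)$. Let $\operatorname{val}$ be a valuation of $\mathbb Q(\zeta)$ above a prime factor of $M$. Then $\operatorname{val}c=0$ and $\operatorname{val}\zeta\ne0$. Whatever the sign of $\operatorname{val}\zeta$, the last fraction has valuation $-\operatorname{val}\zeta$. So a relation $\omega_1+\omega_2=j\beta+l\pi$, with $j,l\in\Z$, forces $j=-1$. By Lemma \ref{lem:angles}, it then forces $l=1$. Hence $\nu=1$ and $d=0$.

(iii) Consider the countably many analytic functions $\beta-r\pi$, for $r\in\mathbb Q$, and $\omega_1+\omega_2-j\beta-l\pi$, for $j,l\in\Z$, on $(0,1)^3$. By (ii), none vanishes at $(1/3,1/3,1/3)$. So their zero sets are null.
\end{proof}

\subsection{Nature of the stability region}

\begin{proof}[Proof of Theorem \ref{thm:main}]
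Relabel the users so that $i=1$ and $k=3$, and let $T=\{1,\dots,N\}\setminus3$. By Lemma \ref{lem:arith}, the triple $(p_1,p_2,p_3)$ is nonresonant.

Let $\mathcal W_n$ be the Wronskian, with respect to $\lambda_1$, of all monomials of degree at most $n$ in
\[
\lambda_1,\quad f_3,\quad\partial_{\lambda_1}f_3,\quad\dots,\quad\partial_{\lambda_1}^nf_3.
\]
By Lemma \ref{lem:analytic}, it is analytic on $\Rc_T$, whose interior is connected and dense. On a segment parallel to the $\lambda_1$-axis, $f_3$ satisfies an equation of size $n$ if and only if $\mathcal W_n$ vanishes identically there.

Suppose the theorem fails. Then some $\mathcal W_n$ vanishes on a set of positive measure, hence on all of $\Rc_T$. Now set $\lambda_4=\dots=\lambda_N=0$. These users never transmit, so $f_3$ becomes the boundary function of the three-user system with probabilities $(p_1,p_2,p_3)$. The corresponding Wronskian thus vanishes near the origin.

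Apply Lemma \ref{lem:analytic} to this three-user system. Its domain $\Rc_{\{1,2\}}$ contains the rectangle $[0,\mu_1)\times[0,\mu_2)$ of Section \ref{sec:equation}, because $f_1^\emptyset=\mu_1$ and $f_2^{\{1\}}\ge\mu_2$. So the Wronskian vanishes on the whole rectangle. All the functions $\lambda_1\mapsto f_3(\lambda_1,\mu_2-\eps)$ then satisfy equations of size $n$. By Proposition \ref{prop:noade}, this contradicts nonresonance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Suppose that $\Sc$ is semi-algebraic. By Lemma \ref{lem:analytic}, the three-user function $f_3$ is given on the rectangle above by
\[
f_3(\lambda_1,\lambda_2)=\sup\{\lambda_3:(\lambda_1,\lambda_2,\lambda_3,0,\dots,0)\in\Sc\}.
\]
So it is semi-algebraic, and satisfies a nonzero polynomial equation $P(\lambda_1,\lambda_2,f_3)=0$. This equation remains nonzero for all but finitely many fixed values of $\lambda_2$. Since $\beta/\pi$ is irrational by Lemma \ref{lem:arith}, Proposition \ref{prop:noade} gives $d\ne0$ and $\omega_1+\omega_2=j\beta+l\pi$ with $j,l\in\Z$. In other words,
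\[
\nu=-j+(1-l)\pi/\beta.
\]

By \eqref{eq:f3b}, $\Pi_0$ is semi-algebraic too. Its exponent in \eqref{eq:asymp}, along a ray with fixed $m$, must then be rational by Puiseux's theorem. Hence $l=1$ and $\nu$ is an integer. But Lemma \ref{lem:angles} says that $0<\nu<2$ and $\nu\ne1$, a contradiction.
\end{proof}

\begin{rem}[Conclusion]
For three users, the table gives the leading singular term of $f_3$ at the saturation point, along a direction $\theta\in(0,\beta)$, up to a positive constant.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Probabilities&Exponent&Leading singular term of $f_3$\\
\hline
$p_1+p_2<1$&$1<\nu<2$&$-\rho^\nu S(\theta+\omega_1)S(\beta-\theta+\omega_2)$\\
$p_1+p_2=1$&$\nu=1$&$\rho\log(1/\rho)\sin(\theta+\omega_1)$\\
$p_1+p_2>1$&$0<\nu<1$&$\rho^\nu S(\theta+\omega_1)S(\beta-\theta+\omega_2)$\\
\hline
\end{tabular}
\end{center}
Our results concern Bernoulli arrivals, and we do not decide whether $f_3$ can be differentially algebraic for a resonant triple. They do not exclude representations by definite integrals, such as \eqref{eq:integral}. They show that, under the hypothesis of Theorem \ref{thm:main}, no such representation can be reduced to closed form on any open piece of the graphs of the $f_k$.
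\end{rem}

\end{document}
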